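\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Line shape of the giant heating peaks of aged glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the irreversible Eshelby model, the heat capacity peak of a slowly cooled glass has been described by folding a single-fictive-temperature curve with a numerically determined function. Here the peak is derived in closed form in the limit of a large ratio of heating to cooling rate, for any continuous lifetime distribution and for barriers which depend on both the local and the average fictive temperature. Purely local barriers turn the peak into an image of the lifetime distribution, which justifies the folding and fixes its width. Any fixed dependence on the average, as in the Tool-Narayanaswamy model, makes the height grow as a power of the rate ratio, whatever the distribution. The spread of frozen fictive temperatures is found to narrow the peak.
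\end{abstract}

\maketitle

A glass retains the structure which its liquid had when it could no longer follow the cooling \cite{ediger}. This structure is conventionally labeled by a fictive temperature $T_f$ \cite{tool}. If the cooling was slow, the glass recovers its missing enthalpy on reheating within a few kelvin, and the heat capacity shows a giant peak \cite{tropin}.

The standard descriptions are the Tool-Narayanaswamy-Moynihan (TNM) model \cite{nara,hodge} and the Kovacs-Aklonis-Hutchinson-Ramos (KAHR) model \cite{kahr}. In both, all relaxation modes run on one clock, whose rate is set by the average fictive temperature \cite{dyre}. Recent experiments \cite{rykner} and simulations \cite{amari} find that this picture fails after large upward temperature steps, and it is an open question whether local clocks repair it \cite{amari}. Local fictive temperatures have been considered before \cite{lubchenko,richert}, and heating scans have been calculated numerically for independent regions \cite{andreozzi} and for regions coupled by mobility transport \cite{wisit}. For the position of the peak, one has the shift relations of Kovacs and Hutchinson \cite{shift}. No comparable analytic result for its shape seems to be known.

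Buchenau \cite{aging} treated the giant peaks of polystyrene \cite{tropin} in his irreversible Eshelby model \cite{asyth,asta}. A single fictive temperature gave a heating peak which was too sharp. He obtained reasonable agreement by folding it with a function extracted from a numerical cooling calculation, which he interpreted as the distribution of frozen fictive temperatures. The folding itself was a postulate.

The present paper replaces the postulate by a solution of the kinetic equations, for a family of models which contains the common clock and independent local clocks as its two ends. There are three results. The first, eq. (\ref{power}), extends the failure of the single fictive temperature to every lifetime distribution on a common clock. The second, eqs. (\ref{shape}) and (\ref{cp}), is the line shape, with the folding as a special case. The third, eq. (\ref{ratio}), shows that a slowly cooled glass has a sharper peak than a glass with one uniform fictive temperature.

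Label the domains by the logarithm $s$ of their lifetime, measured in units of the structural relaxation time $\tau$. Let $P(s)$ be the distribution function of $s$, and $p(s)$ its density. The derivations hold for any $P$, except that the line shape requires a density. The Eshelby model has \cite{asyth}
\begin{equation}\label{ps}
p(s)=\frac{e^{2s}}{3\sqrt{2\pi}}(s_m-s)^{3/2},\qquad s<s_m=\ln 4\sqrt2 .
\end{equation}

The domains with label $s$ have the fictive temperature $T_s$. The average is $T_f=\int T_s\,dP$, and $c=dT_f/dT$ is the reduced heat capacity. At the phonon temperature $T$, the kinetics is taken to be
\begin{equation}\label{kin}
\dot T_s=\frac{T-T_s}{e^s\,\tau(T,Y_s)},\qquad Y_s=(1-\epsilon)T_s+\epsilon T_f .
\end{equation}
The number $\epsilon$, between zero and one, is the collective share of the barrier. The case $\epsilon=1$ is the TNM or KAHR model, for any relaxation function which is a mixture of exponentials. The case $\epsilon=0$ describes independent regions, in the spirit of reference \cite{andreozzi}. All values of $\epsilon$ give the same linear response.

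Two barrier laws will serve as examples. One is that of reference \cite{aging},
\begin{equation}\label{vf}
\ln\frac{\tau(T,Y)}{\tau_0}=\frac{bV(Y)+(1-b)V(T)}{k_BT},
\end{equation}
with the Vogel-Fulcher barrier $V(T)=Bk_BT/(T-T_{VF})$ and $\tau_0=10^{-13}$ s. The other is Tool's law \cite{tool}
\begin{equation}\label{toollaw}
\ln\tau(T,Y)={\rm const}-\theta\,[xT+(1-x)Y],
\end{equation}
with $0<x<1$.

In general, write $\tau=\tau_0\exp[-Ng(T,Y)]$, where $N$ is the scale of the barriers. The function $g$ is assumed to be twice continuously differentiable, with both first derivatives positive, on a closed temperature range of length $L$. The sample starts in equilibrium at the upper end of this range, is cooled to the lower end with the rate $q_c$, and is heated with the rate $q_h$.

The limit to be studied is $N\to\infty$ with $q_c\propto e^{N\gamma_c}$, $q_h\propto e^{N\gamma_h}$ and fixed $\gamma_h>\gamma_c$. It is the limit of a large ratio $R=q_h/q_c$ at fixed temperatures; for Tool's law it is simply $R\to\infty$. Two temperatures, assumed to lie inside the range, are defined by
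\begin{equation}\label{t01}
g(T_0,T_0)=\gamma_c,\qquad g(T_1,T_0)=\gamma_h ,
\end{equation}
and $\Delta=T_1-T_0>0$. Three slopes will be needed,
\begin{align}
\theta_0&=N\,(\partial_Tg+\partial_Yg)(T_0,T_0),\nonumber\\
\theta_1&=N\,\partial_Tg(T_1,T_0),\qquad \theta_2=N\,\partial_Yg(T_1,T_0).\label{slopes}
\end{align}

To handle the tails of $P$, call the domains with $|s|\le S$ the core, and let $\eta$ be the weight of the rest. Every $T_s$ stays in the scan range, so the rest can change $T_f$ by at most $\eta L$. The symbol $o(1)$ refers to $N\to\infty$ at fixed $S$, and $\eta$ is sent to zero afterward. $C$ and $\mu$ denote positive constants independent of $N$.

The first step is a coarse picture of the two scans, valid for every $\epsilon$. On cooling, $T_s\ge T$ and therefore $Y_s\ge T$. The lag obeys
\begin{equation}\label{lag}
0\le T_s-T\le e^sq_c\,\tau(T,T).
\end{equation}
Indeed, the lag starts at zero, the upper bound grows with time, and at that bound eq. (\ref{kin}) does not allow the lag to increase.

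For any $\delta>0$, the lag of the core is thus exponentially small in $N$ down to $T=T_0+\delta$. Since $T_s$ only falls on cooling, $Y_s\le T_0+\delta+\eta L+o(1)$ from there on. Given $\delta'>0$, choose $\delta$ and $\eta$ so small that $g(T_0-\delta',Y)$ stays strictly below $\gamma_c$ for these $Y$. Then $dT_s/dT$ is exponentially small below $T_0-\delta'$. As $\delta'$ is arbitrary, $T_s$ and $T_f$ equal $\max(T,T_0)+o(1)$ throughout the cooling.

On heating, $g(T,Y)<\gamma_h$ below $T_1-\delta$ as long as $Y$ is close enough to $T_0$. The core then moves by an exponentially small amount, which in turn keeps $Y_s$ close to $T_0$. Above $T_1+\delta$, one has $Y_s\ge T_0-\eta L-o(1)$, so $g>\gamma_h$ for small $\eta$, and the core catches up with $T$ at an exponentially large rate. Therefore $T_f$ jumps from $T_0$ to $T_1$ at $T=T_1+o(1)$. To this order, all $P$ and all $\epsilon$ give a peak with the same position and the same area $\Delta$. They differ only in its shape.

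Consider first a fixed $\epsilon>0$. For every lifetime distribution, the height of the peak obeys
\begin{equation}\label{power}
c_{max}\ge e^{-o(N)}\,\frac{\tau(T_1,T_0)}{\tau(T_1,T_0+\epsilon\Delta)} .
\end{equation}

To prove this, fix $0<f<1$, and let $T'=T_1+o(1)$ be the temperature at which $T_f$ first reaches $T_0+f\Delta$ on heating. Beyond $T'$, the fictive temperatures of the core can only rise, so $T_f\ge T_0+f\Delta-\eta L$. For large $N$ it follows that the core has
\begin{equation}
\tau(T,Y_s)\le\tau'=\tau(T',\,T_0+\epsilon f\Delta-2\eta L).
\end{equation}
After a further temperature interval $Me^Sq_h\tau'$, eq. (\ref{kin}) gives $T_s\ge T'-Le^{-M}$ in the core, and hence
\begin{equation}\label{done}
T_f\ge T'-Le^{-M}-\eta L .
\end{equation}
For large $M$ and small $\eta$, this exceeds $T_0+(1+f)\Delta/2$. The mean slope in the interval is therefore at least $1/(Cq_h\tau')$. The product $q_h\tau(T_1,T_0)$ does not depend on $N$, so eq. (\ref{power}) follows on letting $\eta\to0$ and $f\to1$.

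If one takes $f$ small instead, with $2\eta L<\epsilon f\Delta$, eq. (\ref{done}) shows that all but an arbitrarily small part of the enthalpy is recovered in an exponentially short interval. No choice of $P$ prevents this collapse of the peak.

For $\epsilon=1$ and a finite average rate $\int e^{-s}dP$, the exponent in eq. (\ref{power}) is exact. In this case eq. (\ref{kin}) gives $c\le C/[q_h\tau(T,T_f)]$, and in the peak both arguments are at most $T_1+o(1)$. For Tool's law, $\ln R=x\theta\Delta$, and the result becomes
\begin{equation}\label{toolpower}
c_{max}\ge R^{\,\epsilon(1-x)/x-o(1)},
\end{equation}
with equality of the exponents in the case just mentioned.

The common clock can also be tested without any limit, provided the distribution ends at some $s_m$. Once $T$ exceeds all frozen fictive temperatures, every $T-T_s$ is nonnegative. Averaging eq. (\ref{kin}) for $\epsilon=1$ then gives
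\begin{equation}\label{exact}
c\ge e^{-s_m}\,\frac{T-T_f}{q_h\,\tau(T,T_f)} .
\end{equation}

A peak of finite width on the natural scale $1/\theta_1$ thus requires $\epsilon\to0$. The borderline is $\epsilon$ of order $1/N$, and from now on
\begin{equation}\label{a}
a=\epsilon\,\theta_2\Delta\ge0
\end{equation}
is held fixed. This includes the independent regions, $a=0$.

One first needs the frozen value $F_s$ of $T_s$ with an accuracy better than $1/N$. During the cooling $T_f-T_s=o(1)$, so $\tau(T,Y_s)=\tau(T,T_s)(1+o(1))$. Define $T_c(s)$ by $e^s\theta_0q_c\tau(T_c,T_c)=1$. Then $T_c(s)=T_0+o(1)$ and $T_c(s)-T_c(0)=(s+o(1))/\theta_0$. In the variables $\zeta=\theta_0(T-T_c)$ and $u=\theta_0(T_s-T_c)$, eq. (\ref{kin}) reads, uniformly on bounded sets,
\begin{equation}\label{cool}
\frac{du}{d\zeta}=(u-\zeta)\,e^{x_0\zeta+(1-x_0)u}\,(1+o(1)),
\end{equation}
with $x_0=N\partial_Tg(T_0,T_0)/\theta_0$. Eq. (\ref{lag}) becomes $0\le u-\zeta\le e^{-\zeta}(1+o(1))$. The label $s$ has dropped out of both.

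The right side of the limiting equation increases with $u$ for $u\ge\zeta$, so its solutions approach each other as $\zeta$ decreases. Two solutions obeying the lag bound differ by at most $e^{-M}$ at $\zeta=M$, for every $M$, and must therefore coincide. Hence $u$ converges on bounded intervals to this one solution.

For $\zeta<0$, one has $\zeta\le u\le2$, and the positivity of $\partial_Tg$ gives $du/d\zeta\le C(2+|\zeta|)e^{\mu\zeta}$. The part of the scan with $\zeta<-M$ is thus negligible for large $M$, uniformly in $N$. The final value of $u$ tends to a number $\kappa$ which is independent of $s$, so that
\begin{equation}\label{frozen}
F_s=F_0+\frac{s+o(1)}{\theta_0},
\end{equation}
where $F_0=T_0+o(1)$ belongs to $s=0$. The frozen fictive temperatures are distributed like the logarithmic lifetimes, on the scale $1/\theta_0$.

For the heating scan, define the reference temperature $T_p=T_1+o(1)$ by
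\begin{equation}\label{tp}
\theta_1\,q_h\,\tau(T_p,F_0)=\theta_2\Delta ,
\end{equation}
and use the variables
\begin{equation}
z=\theta_1(T-T_p),\quad v=\theta_2(T_s-F_s),\quad f=\frac{T_f-T_0}{\Delta}.
\end{equation}
The recovered fraction $f$ is bounded, $|f|\le L/\Delta$. For bounded $z$ and $v$, one has $T-T_s=\Delta+o(1)$, and eqs. (\ref{a}) and (\ref{frozen}) give
\begin{equation}
\theta_2(Y_s-F_0)=\frac{\theta_2}{\theta_0}s+v+af+o(1).
\end{equation}
Expanding $\ln\tau$ around $(T_p,F_0)$ in eq. (\ref{kin}), one finds
\begin{equation}\label{heat}
\frac{dv}{dz}=e^{z+v+af-\sigma s}(1+o(1)),\qquad \sigma=1-\frac{\theta_2}{\theta_0}.
\end{equation}
It will be assumed that $\sigma>0$. This holds in both examples: eq. (\ref{toollaw}) gives $\sigma=x$, and eq. (\ref{vf}) gives
\begin{equation}\label{sigma}
\sigma=1-bT_{VF}/T_1 .
\end{equation}

Eq. (\ref{heat}) has the form of an ignition problem \cite{frank}, with $v$ in the role of the excess temperature. The early part of the scan does not matter. For $z<0$ and $|v|\le1$, one has $|dv/dz|\le Ce^{\mu z}$, so $|v|\le Ce^{-\mu M}$ up to $z=-M$ if $M$ is large. Introduce the collective time
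\begin{equation}\label{H}
H(z)=\int^z e^{z'+af(z')}\,dz',
\end{equation}
counted from the start of the heating. The weight $e^{af}$ is the device used in single-parameter aging \cite{spa}, and the same change of clock is familiar from time-dependent fiber bundles \cite{coleman}. As long as $v$ is bounded, eq. (\ref{heat}) integrates to
\begin{equation}\label{blow}
1-e^{-v}=e^{-\sigma s}H(z)+o(1).
\end{equation}

If $H$ is below $e^{\sigma s}$ by a fixed margin, $v$ is bounded, and $T_s=T_0+o(1)$. As $H$ approaches $e^{\sigma s}$, $v$ passes any fixed value $M$. Beyond this point the expansion of $\ln\tau$ is no longer available. But $Y_s\ge T_s-\epsilon L$ and the positivity of $\partial_Yg$ still give $dv/dz\ge e^{\mu v}/C$, as long as $T-T_s\ge\delta$. The passage from $v=M$ to $T-T_s=\delta$ therefore takes a $z$-interval of at most $Ce^{-\mu M}/\mu$. This is arbitrarily short, and $dH/dz$ is bounded. Afterward $T_s$ keeps rising without overtaking $T$. So if $H$ is above $e^{\sigma s}$ by a fixed margin, $T_s=T_1+o(1)$.

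Averaging over $s$ and using the continuity of $P$, one obtains, uniformly for bounded $z$,
\begin{equation}\label{closure}
f=P\left(\frac{\ln H}{\sigma}\right)+o(1).
\end{equation}
On the other hand, eq. (\ref{H}) implies $e^z=\int_0^He^{-af}dH'+o(1)$. Insert eq. (\ref{closure}), noting that small $H'$ contribute little because $f$ is bounded, and substitute $H=e^{\sigma s}$. This gives the limiting enthalpy curve in terms of the parameter $s$,
\begin{align}
T_f&=T_0+\Delta\,P(s),\nonumber\\
e^{\theta_1(T-T_p)}&=\sigma\int_{-\infty}^{s}e^{\sigma s'-aP(s')}\,ds' .\label{shape}
\end{align}
The integral increases strictly from zero to infinity, so it determines $s$ uniquely for every $z$. The slope of the curve is
\begin{align}
c&=\theta_1\Delta\;p(s)\,I_\sigma(s),\label{cp}\\
I_\sigma(s)&=\int_0^\infty e^{-\sigma\rho+a[P(s)-P(s-\rho)]}\,d\rho .\nonumber
\end{align}

Eqs. (\ref{shape}) and (\ref{cp}) are the main result. What has been shown is the convergence of $T_f$ as a function of $z$. Eq. (\ref{cp}) is therefore the heat capacity seen with any resolution which is a fixed fraction of $1/\theta_1$.

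For $a=0$, the result reduces to
\begin{equation}\label{image}
c(T)=\frac{\Delta}{w}\;p\!\left(\frac{T-T_p}{w}\right),\qquad w=\frac{\sigma}{\theta_1}.
\end{equation}
The giant peak is then a direct image of the equilibrium lifetime distribution, and its height grows only like $\ln R$.

The scale $w$ is not adjustable. Differentiation of eq. (\ref{t01}) gives the peak shift relations \cite{shift}
\begin{equation}\label{shifts}
\frac{\partial T_1}{\partial\ln q_h}=\frac{1}{\theta_1},\qquad
\frac{\partial T_1}{\partial\ln q_c}=-\frac{1-\sigma}{\theta_1}.
\end{equation}
Their sum is $w$, which is thus the shift of the peak when both rates are multiplied by $e$. Their ratio gives $\sigma$, and with eq. (\ref{sigma}) the mixing coefficient $b$.

For $a>0$, the peak is higher. The factor $I_\sigma$ increases strictly with $a$ at every recovered fraction, and Jensen's inequality gives the left side of
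\begin{equation}\label{bounds}
e^{aA(s)}\le\sigma I_\sigma(s)\le e^{aP(s)},
\end{equation}
where $A(s)=\int_0^\infty e^{-\sigma\rho}p(s-\rho)\,d\rho$. Independent regions therefore give the lowest peak compatible with a given bounded $p$. If $p$ is known from equilibrium data, the measured height determines $a$ uniquely. Conversely, if $a$ is known, eqs. (\ref{H}) and (\ref{closure}) convert one heating scan into $P$.

The role of the frozen distribution becomes clear by comparison with a glass which has been annealed to equilibrium at $T_0$. There $F_s=T_0$ for all domains, and the heating derivation goes through unchanged with $\sigma=1$. Substitute $r=\sigma\rho$ in $I_\sigma$, and note that $P(s)-P(s-\rho)$ increases with $\rho$. At the same recovered fraction and the same $a$, this yields
\begin{equation}\label{ratio}
\frac{c_{\rm cooled}}{c_{\rm annealed}}=\frac{I_\sigma}{I_1}\ge\frac{1}{\sigma}>1 ,
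\end{equation}
with equality to $1/\sigma$ for $a=0$. The inequality holds for every lifetime distribution.

So the glass with a spread of fictive temperatures has the sharper peak, contrary to the interpretation in reference \cite{aging}. A long-lived domain freezes at a higher fictive temperature, which lowers its barrier and cancels the part $1-\sigma$ of its logarithmic delay on heating. The broadening comes from the lifetimes themselves, running on separate clocks.

In eq. (\ref{kin}), $T_s$ drifts continuously, so that a region speeds itself up as it recovers. The method also covers domains which keep their fictive temperature until they jump to $T$ in one random step, with the rate $1/[e^s\tau(T,Y_s)]$. Take the annealed glass, and define $T_p$ by $\theta_1q_h\tau(T_p,T_0)=1$. A domain then survives with the probability $\exp(-e^{-s}H)+o(1)$, and after its first jump its fictive temperature is $T_1+o(1)$. Thus eq. (\ref{closure}) holds with $\sigma=1$ and with $P$ replaced by the distribution of $s+\ln r$, where $r$ is an independent exponential variable of mean one. Eqs. (\ref{shape}) and (\ref{cp}) follow with the same replacement. The density of $\ln r$, the first-order glow curve \cite{randall}, never exceeds $1/e$. Independent single jumps therefore give $c\le\theta_1\Delta/e$ for every lifetime distribution.

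It remains to connect these results with the folding procedure. For Tool's law and $\epsilon=0$, the folding is exact at all rates, provided the scans begin and turn far outside the transition range. The reason is the identity $e^s\tau(T,Y)=\tau(T-s/\theta,Y-s/\theta)$, which makes every domain a shifted copy of the one with $s=0$. If $c_0$ is the cooling or heating curve for a single fictive temperature, then
\begin{equation}\label{fold}
c(T)=\int p(s)\,c_0(T-s/\theta)\,ds .
\end{equation}
In this case $w=1/\theta_0$, and the folding function is indeed the distribution of frozen fictive temperatures. For the barrier of eq. (\ref{vf}), the two scales are different.

With the Eshelby distribution (\ref{ps}), eq. (\ref{image}) becomes
\begin{equation}\label{kernel}
c\propto e^{2(T-T_p)/w}\,(T_p+ws_m-T)^{3/2}.
\end{equation}
This is the form which was fitted numerically in eq. (9) of reference \cite{aging}, with $\Delta T=w/2$. (The exponent is printed there with the opposite sign, which cannot be normalized and is taken to be a misprint.) The height is $0.617\Delta/w$, and the full width at half maximum is $1.48w$. For eq. (\ref{vf}), $w=\sigma/\theta_1$ follows from eq. (\ref{sigma}) and
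\begin{equation}\label{th1}
\theta_1=\frac{1}{T_1}\left[\ln\frac{\tau(T_1,T_0)}{\tau_0}+\frac{(1-b)BT_{VF}}{(T_1-T_{VF})^2}\right].
\end{equation}
At fixed $q_h$, the logarithm is constant, and slower cooling raises $T_1$. So $w$ grows with decreasing cooling rate, whereas the $\Delta T$ of reference \cite{aging} shrinks.

As an illustration, take the polystyrene values of reference \cite{aging}: $B=1837$ K, $T_{VF}=320.5$ K, $b=2/3$ and $q_h=0.5$ K/s. For the slowest run considered there, $q_c=0.00017$ K/s, the condition $q_c|d\tau(T,T)/dT|=1$ is met at 367.8 K. The constant $\kappa$ has not been evaluated here, and $F_0=365$ K is taken as a representative input. Raising it by 1 K lowers $w$ by three percent. Using $F_0$ and $T_p$ in place of $T_0$ and $T_1$, eq. (\ref{tp}) gives $T_p=389$ K, with $\Delta=24$ K, $\theta_1=0.197$ K$^{-1}$, $\theta_2=0.510$ K$^{-1}$ and $\sigma=0.451$.

This implies $w/2=1.14$ K, close to the value $\Delta T=1.18$ K with which that run was described in reference \cite{aging}. The frozen distribution, eq. (\ref{frozen}), would give only $1/(2\theta_0)=0.54$ K. For $a=0$, the peak has the height 6.5 and the width 3.4 K, and the annealed glass has a peak 2.2 times broader. At the maximum of $p$ one finds $A=0.50$. Since $a=12.2\,\epsilon$, a collective share of only one tenth raises the height by a factor of at least 1.8. For the common clock, eq. (\ref{exact}) demands $c>12$ if the lag $T-T_f$ is still 4 K at 389 K.

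The numbers from the line shape are leading-order estimates. The large parameter $\theta_1\Delta$ is only 4.7 in this example, so the corrections may be substantial, and no measured curves have been refitted. The theory also leaves out the thermal lag of the calorimeter, an exchange of lifetimes between continuously relaxing regions, and the propagating fronts found in very stable glasses \cite{jack}.

To conclude, the giant heating peak has been obtained in closed form from the lifetime distribution, the barrier law and one collective parameter. The folding of the irreversible Eshelby description is the limit of independent regions, with a width which follows from the peak shifts. A common clock makes the peak collapse for every lifetime distribution, and the comparison of a slowly cooled with an annealed glass offers a test of local clocks which needs no knowledge of that distribution.

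\end{document}
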